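\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tinf}{\mathcal{T}_\infty}
\newcommand{\ECTL}{\ensuremath{\mathsf{ECTL}^*}}
\newcommand{\CTL}{\ensuremath{\mathsf{CTL}}}
\newcommand{\LTL}{\ensuremath{\mathsf{LTL}}}
\newcommand{\MSO}{\ensuremath{\mathsf{MSO}}}
\newcommand{\EHD}{\textsf{EHD}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\lst}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Satisfiability of \ECTL{} with set and array constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Satisfiability of the branching-time logic \ECTL{} with local constraints is known to be decidable over the integers and over several kinds of trees. We prove that it is decidable over (i) finite sets with union, intersection and difference, (ii) finite multisets, (iii) integer arrays with pointwise comparisons, and (iv) all domains obtained by nesting these constructions. The same method decides finite satisfiability over every homogeneous Ramsey structure with decidable age. It also decides one-variable first-order \ECTL{}, with quantifiers on state formulas, over finite domains. All these results rest on one principle, which replaces the definability of homomorphisms required by the \EHD-method: a regular tree of suitably ordered constraints has a finite solution as soon as each of its ultimately periodic branches has one. The proof combines positional determinacy with structural Ramsey theory.
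\end{abstract}

\section{Introduction}

Temporal logics such as \LTL, $\CTL^*$ and \ECTL{} see a system through finitely many atomic propositions, so they cannot speak about the data that it stores. In a temporal logic with constraints, every state also carries values from a fixed structure, the \emph{concrete domain}, and formulas compare the values at nearby states of a path. Consider a server with a finite set $x$ of waiting requests and a finite set $y$ of requests in progress. One would like to state that no waiting request is dropped, $\mathsf{AG}(x\subseteq \mathsf{X}x\cup\mathsf{X}y)$, and that the backlog can always be cleared, $\mathsf{AGEF}(x=\emptyset)$. Satisfiability of such formulas is not a matter of local consistency. For example, $\mathsf{AG}(\mathsf{X}x\subsetneq x)$ has a model with infinite sets but none with finite sets.

The main general tool for domains of this kind is the \EHD-method of Carapelle, Kartzow and Lohrey \cite{CKL16}. It requires that the existence of a homomorphism into the domain be definable by a Boolean combination of \MSO{} and weak \MSO{} with the bounding quantifier. The method applies to $(\Z,<)$. Carapelle, Feng, Kartzow and Lohrey \cite{CFKL14} applied it to semi-linear orders, ordinal trees and trees of fixed height. They also proved that it fails for the infinite order tree $\Tinf$, and asked for a different approach.

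The tree has since been handled by a reduction to the integers \cite{DD16} and, for \LTL, by a direct construction \cite{KW15}. Tight complexity bounds are known for the integers \cite{DQ25}, and automata methods are available for domains in which partial solutions can always be completed \cite{DG26}. None of these results covers containers such as the finite sets above. A set can be split and recombined, differently on different branches, and the obstacles to a solution are no longer just chains in an order.

We give a method that covers containers nested to any depth. For a domain $\A$ with a default value, the \emph{array domain} $\A[\omega]$ consists of the maps $\N\to\A$ that take the default value almost everywhere. Its constraints say that a given constraint over $\A$ holds at some index, or at all indices. A \emph{collection domain} is built from finite structures, $(\Rat,<)$, $(\N,<)$ and $\Tinf$ by products, quantifier-free interpretations and the array construction.

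\begin{theorem}\label{thm:coll}
Satisfiability of \ECTL{} with constraints is decidable over every collection domain. In particular, it is decidable over
\begin{enumerate}[(1)]
\item the finite sets with $\cup$, $\cap$, $\setminus$ and $\subseteq$,
\item the finite multisets with pointwise maximum, minimum and inclusion, or equivalently the positive integers with $\mathrm{lcm}$, $\gcd$ and divisibility, and
\item the finitely supported integer arrays, of any fixed dimension, with pointwise order constraints.
\end{enumerate}
\end{theorem}

To our knowledge, (1) is new already for \CTL. The method also finds \emph{finite} models, a problem that was solved for the integers in \cite{CKL16}.

\begin{theorem}\label{thm:fin}
Let $\A$ be quantifier-free interpretable in a homogeneous Ramsey structure with decidable age. It is decidable whether an \ECTL-formula with constraints over $\A$ has a finite model.
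\end{theorem}

This covers Allen's interval algebra, the generic partial order, the random graph and the generic tournament, among many others; see \cite{Bod15} for the required Ramsey expansions.

A third application concerns first-order temporal logic. Hodkinson, Wolter and Zakharyaschev proved that its one-variable fragment is decidable in linear time, both over arbitrary and over finite domains \cite{HWZ00}. In branching time they proved decidability over arbitrary domains when quantifiers apply to state formulas only, and undecidability without this restriction \cite{HWZ02}. We know of no earlier result for branching time over finite domains.

\begin{theorem}\label{thm:fo}
It is decidable whether a formula of one-variable first-order \ECTL, with quantifiers on state formulas, has a model with a finite first-order domain.
\end{theorem}

Our method does not ask for an exact definition of solvability. It asks for an \emph{approximation}: an \MSO-formula that follows from solvability and implies it on regular trees. This relaxation is familiar from work on the integers \cite{DD07,EFK22,LOS20,DQ25}, where the formula is found by analysing chains. What is new here is a way to obtain approximations on trees from approximations on single branches.

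We describe solutions by data that is ordered finely enough for a Ramsey theorem to apply. Suppose that a regular tree of such descriptions has no finite solution. Then, for each size, an opponent has a positional strategy that steers every attempt of that size into a failing branch. The Ramsey theorem makes this strategy independent of the attempt. Hence one ultimately periodic branch defeats all attempts, and we are left with a linear-time problem.

Theorems~\ref{thm:coll} and~\ref{thm:fo} follow from a statement about the infinite tree alone. Say that a set $Y$ of nodes is \emph{covered} if it lies in the union of a family of sets with a given property, where each member belongs to the subtree of some node and each node has only finitely many members.

\begin{theorem}\label{thm:cover}
From an approximation of a property $P$ one can compute an approximation of the property of being covered by sets with property $P$.
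\end{theorem}

Two further ideas have precedents. Making a function canonical by a Ramsey argument is a technique of Bodirsky, Pinsker and Tsankov \cite{BPT13}. Games with an unbounded finite population of tokens were studied by Bertrand et al.~\cite{BDGGG19}, and the way we bound the number of blocks in Lemma~\ref{lem:nec} resembles their tracking lists. Their tokens have a synchronisation objective, whereas each of ours must satisfy a parity condition on all branches.

We do not determine the complexity of the three decision problems. Ramsey numbers occur only in the correctness proofs and never in the algorithms.

The paper is organized as follows. Section~\ref{sec:prel} introduces the domains, the logic and approximations. Section~\ref{sec:ramsey} contains the passage from branches to trees, and Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}. Theorems~\ref{thm:coll}, \ref{thm:fin} and~\ref{thm:fo} are proved in Sections~\ref{sec:coll}, \ref{sec:fin} and~\ref{sec:fo}.

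\section{Preliminaries}\label{sec:prel}

We write $[n]$ for $\{1,\dots,n\}$.

\subsection{Structures}

A \emph{concrete domain} is a relational structure with equality. Its signature may be infinite, with relation symbols given by finite codes. A \emph{constraint} is a quantifier-free formula. A domain is \emph{pointed} if one of its relations is a singleton $\{o\}$; we call $o$ the \emph{default value}. We use three constructions.
\begin{itemize}
\item The \emph{product} $\A\times\mathcal B$ has the relations of $\A$ on first components and those of $\mathcal B$ on second components. Its default value is the pair of the default values.
\item A \emph{quantifier-free interpretation} in $\A$ is a domain whose universe is a set of $r$-tuples over $\A$, and whose universe and relations are effectively defined by constraints.
\item For pointed $\A$, the \emph{array domain} $\A[\omega]$ consists of all maps $a\colon\N\to\A$ with $a(\iota)=o$ for all but finitely many $\iota$. For every constraint $\theta$ over $\A$ it has the relation
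\[
\exists\theta=\{(a_1,\dots,a_r)\mid \A\models\theta(a_1(\iota),\dots,a_r(\iota))\text{ for some }\iota\in\N\}.
\]
Its default value is the constant map $o$. Equality and being the default value are negations of such relations.
\end{itemize}
The tree $\Tinf$ is $\N^*$ with the prefix order, incomparability and equality. The \emph{collection domains} form the least class of pointed domains that is closed under the three constructions and contains the finite structures with finite signature, $(\Rat,<)$, $(\N,<)$ and $\Tinf$. The last three have the default values $0$, $0$ and $\varepsilon$.

\begin{example}\label{ex:domains}
With default value $0$, the domain $\{0,1\}[\omega]$ consists of the finite subsets of $\N$. The graphs of union, intersection and difference are constraints, because they are pointwise conditions. Likewise $(\N,<)[\omega]$ consists of the finite multisets, which prime factorisation identifies with the positive integers. The integers are interpreted in $(\N,<)$ as pairs of a positive and a negative part, one of which is $0$. So $(\Z,<)[\omega]$, $(\Z,<)[\omega][\omega]$, and so on, are collection domains.
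\end{example}

\subsection{Trees and Games}

Let $D=\{0,\dots,d-1\}$ with $d\ge2$ be a set of \emph{directions}, and let $T=D^*$. The subtree of a node $u$ is $uT$. A \emph{branch} is an element of $D^\omega$, identified with the set of its prefixes. A labelling of $T$ by a finite alphabet is \emph{regular} if it has finitely many distinct subtrees. We identify labellings with tuples of subsets of $T$, and nodes with singletons. A sequence of priorities is \emph{accepting} if the largest priority that occurs infinitely often is even. We use two classical theorems.

\begin{theorem}[Rabin \cite{Rab69,Rab72}]\label{thm:rabin}
\MSO-formulas over $T$ can be translated into parity tree automata, and their satisfiability is decidable. If $\bar Z$ is regular and $\exists\bar X\,\phi(\bar X,\bar Z)$ holds, then $\phi(\bar X,\bar Z)$ holds for some regular $\bar X$.
\end{theorem}

\begin{theorem}[\cite{Kla94,Zie98}]\label{thm:games}
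Consider a game on a finite graph in which one player has to satisfy a conjunction of parity conditions. Either he has a winning strategy with finite memory, or his opponent has a positional winning strategy.
\end{theorem}

The opponent's objective is a Rabin condition, which is why she needs no memory.

\subsection{Logics}

We follow \cite{CKL16,CFKL14}. An \emph{$\A$-constraint graph} is a Kripke structure in which every state has a successor, together with a map $f$ from the states to $\A$ for each function symbol $f$. A \emph{path formula} is an \MSO-formula over infinite words that may use atomic propositions and \emph{atomic constraints}
\[
R(f_1\mathsf S^{i_1}(x),\dots,f_r\mathsf S^{i_r}(x)),
\]
where $R$ is a relation of $\A$. At position $n$ of a path $w_0w_1\cdots$, this constraint means $R(f_1(w_{n+i_1}),\dots,f_r(w_{n+i_r}))$. The formulas of \ECTL{} are given by
\[
\phi::=\Ex\psi(\phi_1,\dots,\phi_m)\mid\neg\phi\mid\phi\wedge\phi,
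\]
where $\psi(X_1,\dots,X_m)$ is a path formula and $m\ge0$. The formula $\Ex\psi(\phi_1,\dots,\phi_m)$ holds at a state if some infinite path from that state satisfies $\psi$, where $X_j$ is the set of positions at which $\phi_j$ holds. A model is \emph{finite} if it has finitely many states.

\subsection{Constraint \ECTL{} and Approximations}

\begin{definition}
Let $P$ be a property of tuples of subsets of $T$. An \MSO-formula $\psi$ \emph{approximates} $P$ if every tuple with property $P$ satisfies $\psi$, and every regular tuple that satisfies $\psi$ has property $P$.
\end{definition}

Every \MSO-formula approximates the property that it defines. The next lemma is immediate from Theorem~\ref{thm:rabin}.

\begin{lemma}\label{lem:closure}
Let $\psi$ and $\psi'$ approximate $P$ and $P'$. Then $\psi\wedge\psi'$, $\psi\vee\psi'$ and $\exists X\,\psi$ approximate $P\wedge P'$, $P\vee P'$ and $\exists X\,P$. Moreover, some tuple has property $P$ if and only if $\psi$ is satisfiable.
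\end{lemma}

Let $\Theta$ be a finite set of constraints in two $k$-tuples of variables $\bar x,\bar y$. A \emph{$\Theta$-tree} is a map $t$ from the non-root nodes of $T$ to $\Theta$; we regard $t(ui)$ as the label of the edge from $u$ to $ui$. A \emph{solution} of $t$ is a map $a\colon T\to\A^k$ such that $(a(u),a(ui))$ satisfies $t(ui)$ for all $u\in T$ and $i\in D$. A solution is \emph{finite} if its image is finite.

\begin{definition}
The domain $\A$ is \emph{approximable} if, given $d$ and $\Theta$, one can compute an approximation of the property of having a solution. It is \emph{finitely approximable} if the same holds for finite solutions.
\end{definition}

\begin{proposition}\label{prop:sat}
If $\A$ is approximable, then satisfiability of \ECTL{} with constraints over $\A$ is decidable. If $\A$ is finitely approximable, then the existence of a finite model is decidable.
\end{proposition}

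\begin{proof}
We first recall the tree model property, cf.~\cite{CKL16}. Let $\phi$ have $e$ subformulas that start with $\Ex$, and put $d=e+1$. Given a model, we define a map $h$ from $T$ to its states. Map $\varepsilon,0,00,\dots$ to a path that starts in a state satisfying $\phi$. If $h(u)$ is defined and $i\in[e]$, choose a path from $h(u)$ that witnesses the $i$-th $\Ex$-subformula if this subformula holds at $h(u)$, and any path otherwise. Map $ui,ui0,ui00,\dots$ to the remaining states of this path. Pull propositions and values back along $h$. Paths of $T$ are mapped to paths, and all witnesses have been copied. By induction, a subformula holds at $u$ if and only if it holds at $h(u)$.

Let $s\ge1$ bound the exponents in the atomic constraints of $\phi$. At each node we store a window that holds the values of the function symbols of $\phi$ at this node and at its $s$ nearest ancestors. Arbitrary values stand in for missing ancestors. Let $\Theta$ consist of the constraints which say that $\bar y$ is the window $\bar x$ shifted by one step, and which fix the truth value of every atomic constraint of $\phi$ at the oldest position of $\bar y$. On a path, the truth value of an atomic constraint can then be read off the edge label $s$ steps later.

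Hence we can compute an \MSO-formula $\phi^T$ such that $\phi$ is satisfiable if and only if some solvable $\Theta$-tree, with some labelling by propositions, satisfies $\phi^T$. This is decidable by Lemma~\ref{lem:closure}.

A finite model yields a finite solution in the same way. Conversely, fix the image of a finite solution. The models on $T$ whose windows lie in this finite set are \MSO-definable, so one of them is regular. The graph of its distinct subtrees is a finite model, because the two structures have the same labelled paths.
\qed
\end{proof}

\section{From Branches to Trees}\label{sec:ramsey}

In this section finitely many \emph{tokens} move down the tree, and each of them has to be accepting on every branch. We want to describe such a population without knowing its size. The following example shows that it is not enough to record which moves occur.

\begin{example}\label{ex:bets}
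Let $d=2$. At each node a token either rests or bets on one of the two children. On a branch it receives priority $0$ for resting, $2$ for a correct bet and $1$ for a wrong one. We require that both children of every node receive a bet. Along any single branch two tokens suffice, since they can take turns in being wrong.

On the whole tree no finite number suffices. Number the tokens, and at each node go against the first token that bets. On the resulting branch, the first token that bets infinitely often is eventually always wrong.
\end{example}

The example suggests recording the order in which moves first occur. The \emph{list} $\lst\alpha$ of a word $\alpha$ is obtained by keeping only the first occurrence of each letter. A map $h$ on letters is applied to words letterwise, and it satisfies $\lst{h(\alpha)}=\lst{h(\lst\alpha)}$.

We regard a word of length $n$ as a map with domain $[n]$. A map $f\colon[N]\to[n]$ is \emph{rigid} if $\lst f=1\,2\cdots n$. Rigid maps are surjective, are closed under composition, and exist whenever $N\ge n$. For rigid $f$ we have $\lst{\alpha\circ f}=\lst\alpha$. We call the passage from $\alpha$ to $\alpha\circ f$ \emph{cloning}.

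\begin{theorem}[Graham and Rothschild \cite{GR71}]\label{thm:gr}
For all $k\le n$ and $c$ there is $N$ with the following property. For every colouring of the rigid maps $[N]\to[k]$ with $c$ colours, there is a rigid $f\colon[N]\to[n]$ such that all maps $h\circ f$, for rigid $h\colon[n]\to[k]$, have the same colour.
\end{theorem}

Fix a finite set $M$ of \emph{moves}, a priority for each move, and a relation ${\to_i}\subseteq M\times M$ for each direction $i$. A \emph{list tree} $L$ labels every node by a non-empty list of moves. A \emph{realisation} of $L$ with $N$ tokens is a labelling $\alpha\colon T\to M^N$ such that $\lst{\alpha(u)}=L(u)$ for all $u$ and, for every $n\in[N]$,
\begin{itemize}
\item $\alpha(u)_n\to_i\alpha(ui)_n$ for all $u$ and $i$, and
\item on every branch, the priorities of the moves $\alpha(u)_n$ form an accepting sequence.
\end{itemize}
A realisation of a branch is defined in the same way, using only the nodes of that branch. Cloning all words of a realisation by one rigid map gives a realisation again.

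\begin{proposition}\label{prop:local}
Let $L$ be a regular list tree. If every ultimately periodic branch has a realisation, with a number of tokens that may depend on the branch, then $L$ has a regular realisation.
\end{proposition}

\begin{proof}
Let $G$ be the finite set of subtrees of $L$. For $g\in G$, write $L(g)$ for its root label and $gi$ for its subtree in direction $i$.

For each $N$, Builder and Pathfinder play the following game. Builder first chooses a word in $M^N$ whose list is the root label of $L$. In a position $(g,\alpha)$, Pathfinder chooses a direction $i$. Builder answers with a word $\alpha'$ such that $\lst{\alpha'}=L(gi)$ and $\alpha_n\to_i\alpha'_n$ for all $n$, and the game continues from $(gi,\alpha')$. Builder wins if he can always move and all $N$ tokens are accepting.

If Builder wins for some $N$, then a winning strategy with finite memory is a regular realisation. Otherwise Theorem~\ref{thm:games} gives Pathfinder a positional winning strategy $\chi_N(g,\alpha)\in D$ for every $N$. We derive a contradiction from this.

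Fix $n\ge|M|$. A word with list $L(g)$ has the form $L(g)\circ h$ for a unique rigid map $h$. So $\chi_N(g,\cdot)$ is a colouring of rigid maps with $d$ colours. Apply Theorem~\ref{thm:gr} once for each $g\in G$ and compose the resulting rigid maps. We obtain a number $N$, a rigid $f\colon[N]\to[n]$ and a map $\sigma_n\colon G\to D$ such that
\[
\chi_N(g,\alpha\circ f)=\sigma_n(g)\qquad\text{for all $g\in G$ and $\alpha\in M^n$ with }\lst\alpha=L(g).
\]
Let $\beta_n$ be the branch obtained by following $\sigma_n$ from the root. It is ultimately periodic, because $G$ is finite. It has no realisation with $n$ tokens: cloning such a realisation by $f$ would give a play that is consistent with $\chi_N$ and won by Builder.

There are only finitely many maps $G\to D$. Hence some branch $\beta$ equals $\beta_n$ for infinitely many $n$. By assumption $\beta$ has a realisation, and by cloning it has one with $n$ tokens for every large $n$. This is a contradiction.
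\qed
\end{proof}

\section{Covers Are Approximable}\label{sec:cover}

We now state Theorem~\ref{thm:cover} precisely and prove it.

\begin{definition}
Let $P(x,X,\bar Z)$ be a property of a node $x$ and sets $X,\bar Z$. A \emph{$P$-cover} of $Y\subseteq T$, for given $\bar Z$, is a set $\mathcal F$ of pairs $(u,X)$ such that
\begin{enumerate}[(i)]
\item $X\subseteq uT$ and $P(u,X,\bar Z)$ hold for all $(u,X)\in\mathcal F$,
\item every node is the first component of only finitely many pairs, and
\item every element of $Y$ belongs to $X$ for some $(u,X)\in\mathcal F$.
\end{enumerate}
We write $\Cov P(Y,\bar Z)$ if such a cover exists.
\end{definition}

If $P$ forces $x$ to be the root, then $\Cov P$ says that $Y$ lies in a finite union of sets with property $P$. Theorem~\ref{thm:cover} claims that an approximation of $\Cov P$ can be computed from an approximation $\phi(x,X,\bar Z)$ of $P$. We fix $\phi$ for the rest of this section.

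\subsection{Runs}

A \emph{transition} over a set $Q$ of states is a tuple $\delta=(q,q_0,\dots,q_{d-1})$. We write $\src(\delta)=q$ and $\tgt_i(\delta)=q_i$. Each state has a priority and may be \emph{marked}. A transition has the priority of its source.

Suppose that every node $v$ has a set $\Delta(v)$ of transitions and a set $I(v)$ of states. An \emph{accepting run on $uT$} assigns a transition $\rho(v)\in\Delta(v)$ to every $v\in uT$, such that $\src(\rho(vi))=\tgt_i(\rho(v))$ and the priorities on every infinite path are accepting. Its \emph{state at $v$} is $\src(\rho(v))$, and its \emph{marked set} consists of the nodes at which this state is marked. The run is \emph{born at $u$} if its state at $u$ lies in $I(u)$.

\begin{lemma}\label{lem:runs}
From $\phi$ one can compute a finite set $Q$, and \MSO-definitions of $\Delta(v)$ and $I(v)$ in terms of $v$ and $\bar Z$, with the following properties.
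\begin{enumerate}[(a)]
\item A non-empty set $X\subseteq uT$ satisfies $\phi(u,X,\bar Z)$ if and only if it is the marked set of a run born at $u$.
\item There is an unmarked state $\bot$ of even priority that lies in every $I(v)$. The only transition from $\bot$ is $\delta_\bot=(\bot,\dots,\bot)$, and it lies in every $\Delta(v)$.
\item Every $\delta\in\Delta(v)$ is the first transition of an accepting run on $vT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a parity automaton for $\phi$ that guesses in its state whether the current node is $x$ and whether it lies in $X$. Mark the states that guess the latter. Let $\Delta(v)$ consist of the transitions that read the $\bar Z$-label of $v$ and have no target that guesses $x$.

Let $I(u)$ consist of the states that guess $x$ and occur at $u$ in a partial run of the following kind. It starts in an initial state and is defined on $u$ and on all nodes outside $uT$. It guesses neither $x$ nor $X$ outside $uT$, and it is accepting on all branches that avoid $u$. This gives (a).

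Now add $\bot$ and delete the transitions that violate (c). Neither step affects (a) or \MSO-definability.
\qed
\end{proof}

We call the run with constant transition $\delta_\bot$ the \emph{idle run}.

\subsection{A Single Branch}

Here we solve the linear-time problem to which Proposition~\ref{prop:local} reduces our task. We need the fact that words with the same list have a common clone.

\begin{lemma}\label{lem:amalg}
If $\lst\alpha=\lst\beta$, then $\alpha\circ f=\beta\circ g$ for some rigid maps $f$ and $g$. The same holds for any finite number of words with the same list.
\end{lemma}

\begin{proof}
We build a sequence of pairs $(p,q)$ with $\alpha_p=\beta_q$; its two projections will be $f$ and $g$. At each stage the projections have lists $1\cdots i$ and $1\cdots j$, and the prefixes $\alpha_1\cdots\alpha_i$ and $\beta_1\cdots\beta_j$ contain the same letters.

If $\alpha_{i+1}$ is one of these letters, append $(i+1,q)$ for a suitable $q\le j$. Proceed symmetrically if $\beta_{j+1}$ is one of them. If neither case applies and we have not finished, then $\alpha_{i+1}$ and $\beta_{j+1}$ both exist and equal the next letter of the common list. In this case append $(i+1,j+1)$.

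The claim for several words follows by induction.
\qed
\end{proof}

A \emph{step} is a triple $(b,\ell,i)$ of a bit $b$, a non-empty list $\ell$ of transitions and a direction $i$. It is a \emph{restart} if $b=1$. A finite or infinite word of steps $(b_n,\ell_n,i_n)$ is \emph{consistent} if
\[
\lst{\src(\ell_{n+1})}=\lst{\tgt_{i_n}(\ell_n)}\qquad\text{whenever }b_{n+1}=0.
\]
An \emph{execution} of the word is a sequence of words $\alpha_n$ of transitions, all of the same length, such that $\lst{\alpha_n}=\ell_n$ and
\[
\src(\alpha_{n+1})=\tgt_{i_n}(\alpha_n)\qquad\text{whenever }b_{n+1}=0.
\]
Again we call the positions of the words $\alpha_n$ tokens. An infinite execution is \emph{accepting} if there are infinitely many restarts, or if every token sees an accepting sequence of priorities.

Every finite consistent word has an execution. Indeed, suppose that the steps up to $n$ have one. If $b_{n+1}=0$, apply Lemma~\ref{lem:amalg} to $\tgt_{i_n}(\alpha_n)$ and $\src(\ell_{n+1})$, and clone the execution and $\ell_{n+1}$ accordingly. If $b_{n+1}=1$, clone them to any common length.

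\begin{lemma}\label{lem:omega}
One can compute an $\omega$-regular language $\Omega$ of consistent words such that
\begin{enumerate}[(a)]
\item $\Omega$ contains every consistent word that has infinitely many restarts or has a suffix with an accepting execution, and
\item every ultimately periodic word in $\Omega$ has an accepting execution.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a non-empty finite word without restarts a \emph{loop} if it has an execution in which every token ends in its initial state and sees an even maximal priority.

The loops form a regular language. To see this, extend each state by two components, which hold the token's initial state and the maximal priority it has seen. An automaton guesses lists of extended transitions that project to the input lists. It checks that they are consistent and have the required initial and final form. An execution witnessing a loop provides such a guess. Conversely, every correct guess has an execution by the remark above, and its projection witnesses a loop.

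Let $\Omega$ consist of the consistent words that have infinitely many restarts or have the form $wv_1v_2\cdots$ with loops $v_j$.

For (a), it remains to consider an accepting execution of a suffix without restarts. Some word of states occurs in it infinitely often. Cut at occurrences of this word that are so late and so far apart that, between any two cuts, the maximal priority of each token is the largest one it sees infinitely often. The pieces are loops.

For (b), suppose first that there are infinitely many restarts. Cutting before each restart leaves only finitely many distinct pieces. Take an execution of each and clone them to a common length.

Otherwise the word is $wv_1v_2\cdots$ with loops $v_j$. Two of these loops start in the periodic part at the same phase of the period. So, after renaming, the word is $w(v_1\cdots v_r)^\omega$ with $w$ non-empty. Take executions that witness the loops, and an execution of $w$. By consistency, the initial words of states of the former and the final word of states of the latter all have the same list. By Lemma~\ref{lem:amalg} we may assume that they are equal. The executions can now be concatenated. Every token sees an even maximal priority in each loop, so the result is accepting.
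\qed
\end{proof}

\subsection{Schedules}

A cover may have unboundedly many runs on one branch. We group them into $m=|Q|+1$ \emph{blocks}, each of which can be emptied and refilled.

\begin{definition}
A \emph{schedule} for $(Y,\bar Z)$ labels every node $u$ by a number $r(u)\in[m]$ and non-empty lists $\ell_1(u),\dots,\ell_m(u)$ over $\Delta(u)$ such that:
\begin{enumerate}[(S1)]
\item All sources in $\ell_{r(u)}(u)$ lie in $I(u)$. At the root, all other lists equal $\delta_\bot$.
\item If $u\in Y$, then some $\ell_j(u)$ contains a transition with a marked source.
\item For every branch $i_0i_1\cdots$ and every $j\in[m]$, the word of steps $(b_n,\ell_j(u_n),i_n)$ lies in $\Omega$. Here $u_n=i_0\cdots i_{n-1}$, and $b_n=1$ if and only if $r(u_n)=j$.
\end{enumerate}
\end{definition}

The existence of a schedule is expressed by a computable \MSO-formula $\psi(Y,\bar Z)$.

\begin{lemma}\label{lem:nec}
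If $Y$ has a $\phi$-cover, then $(Y,\bar Z)$ has a schedule.
\end{lemma}

\begin{proof}
For each pair $(u,X)$ of the cover with $X\neq\emptyset$, choose a run born at $u$ with marked set $X$. We call these the \emph{chosen runs}.

Going down the tree, we maintain for each block $j$ a finite sequence $B_j$ of runs and a \emph{date} $s_j\in\Z$. The dates are pairwise distinct, and the following invariants hold.
\begin{itemize}
\item Each $B_j$ consists of the idle run and of chosen runs born on the current path at depth at most $s_j$.
\item Every chosen run born on the current path belongs to some $B_j$.
\end{itemize}
Before the root, $B_j$ contains only the idle run and $s_j=-j$. At a node $u$ we update the data of its parent as follows.
\begin{enumerate}
\item Consider each block $j$ and each chosen run that was born on the path at depth less than $s_j$ and is not in $B_j$. If its state at $u$ equals that of a member of $B_j$, append it to $B_j$.
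\item Choose a block $r=r(u)$ such that the state at $u$ of every member of $B_r$ is also the state of a member of some block with a later date.
\item Replace $B_r$ by the idle run followed by the chosen runs born at $u$, and put $s_r=|u|$.
\item Let $\ell_j(u)$ be the list of the word $(\rho(u))_{\rho\in B_j}$.
\end{enumerate}
The block in step~2 exists. Otherwise, going through the blocks by decreasing date, each would contribute a new state, and we would find $m>|Q|$ states. A chosen run in $B_r$ was born at depth at most $s_r$. By step~1 it therefore also belongs to a block with a later date. Hence step~3 preserves the invariants.

Condition (S1) holds by construction, and (S2) follows from the second invariant. For (S3), fix a branch and a block $j$. Its word of steps is consistent, because step~1 appends runs at the end and adds no new state. If the block restarts infinitely often, we are done by Lemma~\ref{lem:omega}(a).

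Otherwise $s_j$ is eventually constant. Only finitely many chosen runs are born on the branch up to that depth, so $B_j$ is eventually constant too. From then on its members form an accepting execution, and Lemma~\ref{lem:omega}(a) applies again.
\qed
\end{proof}

\begin{lemma}\label{lem:suf}
If $(Y,\bar Z)$ is regular and has a schedule, then $Y$ has a $\phi$-cover by regular sets.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rabin}, the labellings $\Delta$ and $I$ are regular and there is a regular schedule. We turn it into a list tree.

A move is a triple $(j,b,\delta)$ of a block, a bit and a transition. Its priority is that of $\delta$ if $b=0$, and an even number above all priorities if $b=1$. We put $(j,b,\delta)\to_i(j',b',\delta')$ if $j=j'$ and either $b'=1$ or $\src(\delta')=\tgt_i(\delta)$. Let $L(u)$ be the concatenation of $\ell_1(u),\dots,\ell_m(u)$, where each $\delta$ in $\ell_j(u)$ is replaced by $(j,b,\delta)$, with $b=1$ exactly if $j=r(u)$.

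On an ultimately periodic branch, the word of steps of each block is ultimately periodic. By (S3) and Lemma~\ref{lem:omega}(b) it has an accepting execution. Placing these $m$ executions side by side gives a realisation of the branch. By Proposition~\ref{prop:local}, the whole of $L$ has a regular realisation, say with $N$ tokens.

For every node $u$ and every token $n$ of block $r(u)$, we define a run on $uT$. On each path it copies the transitions of token $n$ until this block restarts again, say at $v$. By Lemma~\ref{lem:runs}(c), the state with which the run arrives at $v$ admits an accepting run on $vT$, and we continue with such a run. We choose this continuation to be regular and to depend only on the state and on the subtree of $\Delta$ at $v$.

The resulting run is regular. It is accepting, since on every path it either ends in an accepting run or follows a token that never restarts again. By (S1) it is born at $u$. At most $N$ runs are born at each node.

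Let $v\in Y$. By (S2), some token is in a marked state at $v$. Its block has restarted at or above $v$, since otherwise the token would still be in state $\bot$ by (S1). The run born at the last such restart marks $v$. By Lemma~\ref{lem:runs}(a), the non-empty marked sets of our runs form a $\phi$-cover of $Y$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cover}]
We show that $\psi$ approximates $\Cov P$. Every $P$-cover is a $\phi$-cover, so $\Cov P$ implies $\psi$ by Lemma~\ref{lem:nec}. If a regular tuple $(Y,\bar Z)$ satisfies $\psi$, then Lemma~\ref{lem:suf} gives a $\phi$-cover by regular sets. On regular arguments $\phi$ implies $P$, so this is a $P$-cover.
\qed
\end{proof}

Together with Lemma~\ref{lem:closure} we obtain a decidable extension of \MSO.

\begin{corollary}\label{cor:logic}
Satisfiability over $T$ is decidable for the formulas built from \MSO-formulas by $\wedge$, $\vee$, existential set quantifiers and $\Cov$. Every satisfiable formula of this logic has a regular model.
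\end{corollary}

\section{Constraint \ECTL{} over Collection Domains}\label{sec:coll}

By Proposition~\ref{prop:sat}, it suffices to show that all collection domains are approximable. We begin with the easy cases.

\begin{lemma}\label{lem:easy}
Finite structures and $(\Rat,<)$ are approximable. Approximability is preserved by products and quantifier-free interpretations. Finite approximability is preserved by quantifier-free interpretations.
\end{lemma}

\begin{proof}
Over a finite structure a solution is itself a labelling, so solvability is \MSO-definable. The same holds over $(\Rat,<)$. By density, a solution exists if and only if the edges can be labelled by order types of $(\bar x,\bar y,0)$ that imply their constraints and agree on shared tuples.

A constraint over a product is a disjunction of conjunctions $\theta\wedge\theta'$, where $\theta$ concerns the first factor and $\theta'$ the second. Guess a disjunct for every edge and use Lemma~\ref{lem:closure}. For an interpretation, substitute the defining constraints and add the constraint that defines the universe.
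\qed
\end{proof}

In the main step, every index of an array gives a solution over the smaller domain. Together, these solutions have to cover all existential requirements.

\begin{proposition}\label{prop:arrays}
If the pointed domain $\A$ is approximable, then so is $\A[\omega]$.
\end{proposition}

\begin{proof}
Let $\Theta$ be given. Its members are Boolean combinations of atoms $\exists\theta$, where $\theta(\bar x,\bar y)$ ranges over a finite set of constraints over $\A$. Add to this set the constraint $\zeta$ which says that all variables equal $o$.

Let $\Gamma$ consist of the conjunctions that contain each $\theta$ from this set, either positively or negated. Let $z\in\Gamma$ be the conjunction satisfied by $(\bar o,\bar o)$. We can compute $z$: among the conjunctions that contain $\zeta$ positively, it is the only one whose constant tree is solvable, and constant trees are regular.

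A map $a\colon T\to\A[\omega]^k$ gives a map $a_\iota\colon T\to\A^k$ for every index $\iota$. Each $a_\iota$ solves a unique $\Gamma$-tree $\lambda_\iota$. The \emph{profile} of $a$ is the edge labelling
\[
\Lambda(v)=\{\lambda_\iota(v)\mid\iota\in\N\}.
\]
The set $\Lambda(v)$ determines which members of $\Theta$ hold on the edge into $v$. By Lemma~\ref{lem:closure}, it therefore suffices to approximate the property of being a profile.

For $\gamma\in\Gamma\setminus\{z\}$, let $Y_\gamma=\{v\mid\gamma\in\Lambda(v)\}$. Let $P_\gamma(u,X,\Lambda)$ state that there is a solvable $\Gamma$-tree $\lambda$ such that
\begin{itemize}
\item $\lambda(v)\in\Lambda(v)$ for all non-root nodes $v$,
\item $\lambda(v)=z$ unless $v$ is a proper descendant of $u$, and
\item $X\subseteq\lambda^{-1}(\gamma)$.
\end{itemize}
We claim that $\Lambda$ is a profile if and only if $z$ lies in every $\Lambda(v)$ and $\Cov P_\gamma(Y_\gamma,\Lambda)$ holds for every $\gamma\neq z$. The proposition follows from this claim, Lemma~\ref{lem:closure} and Theorem~\ref{thm:cover}.

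Let $\Lambda$ be the profile of $a$. Almost all indices have the default value at both ends of a given edge, so $z$ lies in every $\Lambda(v)$. Say that an index $\iota$ \emph{starts at} $u$ if
\begin{itemize}
\item $u$ is the root or $\lambda_\iota(u)=z$, and
\item $\lambda_\iota(ui)\ne z$ for some direction $i$.
\end{itemize}
Only finitely many indices start at each node. If $\iota$ starts at $u$, keep $a_\iota$ on $uT$ and replace it by $\bar o$ elsewhere. The new map witnesses $P_\gamma(u,X,\Lambda)$, where $X$ is the set of proper descendants $v$ of $u$ with $\lambda_\iota(v)=\gamma$.

These pairs $(u,X)$ cover $Y_\gamma$. Indeed, if $\lambda_\iota(v)=\gamma$, then $\iota$ starts at the last proper ancestor of $v$ that is the root or has label $z$ in $\lambda_\iota$.

Conversely, suppose that the covers exist and that $z$ lies in every $\Lambda(v)$. For each pair $(u,X)$ of each cover, choose a solution of a witnessing $\Gamma$-tree. This solution equals $\bar o$ outside $uT$, since every node outside $uT$ is incident to an edge labelled $z$. Use these countably many solutions as the maps $a_\iota$, together with infinitely many copies of the constant map $\bar o$.

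At a node $v$, only the finitely many solutions chosen for $v$ and its ancestors can differ from $\bar o$. So we have defined a map $a\colon T\to\A[\omega]^k$. Every label $\lambda_\iota(v)$ lies in $\Lambda(v)$, and every member of $\Lambda(v)$ occurs. Hence $\Lambda$ is the profile of $a$.
\qed
\end{proof}

In particular, the finite sets are approximable. They subsume the two remaining base cases. Decidability for these two domains is known \cite{CKL16,DD16}, and the use of common prefix lengths below is due to Demri and Deters \cite{DD16}.

\begin{lemma}\label{lem:tree}
The domains $(\N,<)$ and $\Tinf$ are approximable.
\end{lemma}

\begin{proof}
In both cases we translate constraints into constraints over finite sets, reading the order as inclusion and the default value as $\emptyset$. We add a condition on the $2k$ sets of each edge, and show that solvability is preserved in both directions.

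For $(\N,<)$ we require the sets to be pairwise comparable. A solution in numbers gives one in sets by $n\mapsto[n]$. A solution in sets gives one in numbers by taking cardinalities.

For $\Tinf$ we require that $a\cap b$ and $a\cap c$ be comparable for any three sets $a,b,c$ of the edge. A solution in words gives one in sets by mapping each word to the set of codes of its non-empty prefixes.

Conversely, let a solution in sets be given. Going down the tree one variable at a time, we assign a word $w_a$ to each occurrence of a set $a$. We maintain that, for all $a,b$ on the current edge, the longest common prefix of $w_a$ and $w_b$ has length $|a\cap b|$. Then $a\subseteq b$ if and only if $w_a$ is a prefix of $w_b$, as required.

The first word is any word of the right length. For a new set $c$, choose among the sets already treated on this edge a set $a$ for which $a\cap c$ is largest. Let $w_c$ be the prefix of $w_a$ of length $|a\cap c|$, padded to length $|c|$ with a fresh letter. For every treated set $b$ on the edge, the longest common prefix of $w_b$ and $w_c$ then has length
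\[
\min(|a\cap b|,|a\cap c|)=|a\cap b\cap c|=|b\cap c|.
\]
The first equality holds because $a\cap b$ and $a\cap c$ are comparable, and the second because $b\cap c\subseteq a\cap c$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:coll}]
By Lemmas~\ref{lem:easy} and~\ref{lem:tree} and Proposition~\ref{prop:arrays}, every collection domain is approximable. Now apply Proposition~\ref{prop:sat}. The special cases are those of Example~\ref{ex:domains}.
\qed
\end{proof}

\begin{remark}
The theorem cannot be extended by a predicate for singletons. If $z$ is a singleton disjoint from $x$, then $y=x\cup z$ says that $y$ has exactly one more element than $x$. With the test $x=\emptyset$ this simulates two-counter machines, already in \LTL.
\end{remark}

\section{Finite Models over Ramsey Structures}\label{sec:fin}

Let $\M$ be a countable structure with a finite relational signature that includes a linear order. It is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. Its \emph{age} is the class of finite structures that embed into it.

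The structure $\M$ is \emph{Ramsey} if for all $A,B$ in its age and all $c$ there is $C$ in its age with the following property. For every colouring of the embeddings $A\to C$ with $c$ colours, there is an embedding $f\colon B\to C$ such that all embeddings $f\circ e$, for embeddings $e\colon A\to B$, have the same colour.

By the \emph{type} of a tuple we mean its quantifier-free type. If the age is decidable, then the finitely many types of tuples of a given length can be computed. Together with Lemma~\ref{lem:easy} and Proposition~\ref{prop:sat}, the next result proves Theorem~\ref{thm:fin}.

\begin{proposition}
Every homogeneous Ramsey structure $\M$ with decidable age is finitely approximable.
\end{proposition}

\begin{proof}
We first treat a single branch. A word $p_1p_2\cdots$ of types of $2k$-tuples is \emph{consistent} if the second half of each $p_n$ agrees with the first half of $p_{n+1}$. It is \emph{solved} by $\bar a_0,\bar a_1,\dots$ if each pair $(\bar a_{n-1},\bar a_n)$ has type $p_n$. By homogeneity, every finite consistent word has a solution.

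Call a non-empty finite word a \emph{loop} if it has a solution that ends in its first tuple. The loops form a computable regular language. An automaton guesses the types of $(\bar a_0,\bar a_{n-1},\bar a_n)$ for successive $n$, and by homogeneity every consistent guess is attained by a solution. Let $\Omega'$ be the $\omega$-regular language of consistent words $wv_1v_2\cdots$ in which all $v_j$ are loops.

A word with a finite solution lies in $\Omega'$, since some tuple recurs in the solution. Conversely, an ultimately periodic word in $\Omega'$ has the form $w(v_1\cdots v_r)^\omega$ with loops $v_j$, as in Lemma~\ref{lem:omega}. By homogeneity, all these loops can be solved starting from the last tuple of a solution of $w$. So the word has a finite solution.

Let $\psi$ state that the edges of a $\Theta$-tree can be labelled by types that imply their constraints, agree on shared tuples, and form a word of $\Omega'$ on every branch. Every tree with a finite solution satisfies $\psi$.

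Now let a regular tree satisfy $\psi$. Take a regular labelling by types, and let $G$ be the finite set of its subtrees. Each $g\in G$ determines the type of the tuple at its root. For a finite substructure $B$ of $\M$, consider the game in which Pathfinder chooses directions and Builder chooses tuples from $B$ with the prescribed types. Builder wins if he can always move. If he wins for some $B$, there is a finite solution.

Otherwise Pathfinder has a positional winning strategy $\chi_C(g,\bar a)$ for every finite substructure $C$. The tuples in $C$ of a given type correspond to the embeddings of one finite structure into $C$. Given $B$, we apply the Ramsey property once for each $g\in G$. We obtain $C$, an embedding $f\colon B\to C$ and a map $\sigma_B\colon G\to D$ such that $\chi_C(g,f(\bar a))=\sigma_B(g)$ for all tuples $\bar a$ in $B$ of the type determined by $g$. The branch selected by $\sigma_B$ then has no solution in $B$.

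Let $B$ range over an increasing sequence of finite substructures that exhausts $\M$. One map $\sigma_B$ occurs infinitely often, so its branch has no finite solution at all. But the word on this branch is ultimately periodic and lies in $\Omega'$, a contradiction.
\qed
\end{proof}

\section{First-Order \ECTL{} over Finite Domains}\label{sec:fo}

The formulas of \emph{one-variable first-order \ECTL} are given by
\[
\phi::=R(x)\mid\neg\phi\mid\phi\wedge\phi\mid\exists x\,\phi\mid\Ex\psi(\phi_1,\dots,\phi_m),
\]
where $R$ is a unary predicate and $\psi(X_1,\dots,X_m)$ is an \MSO-formula over infinite words. A model is a Kripke structure together with a non-empty set $U$, its \emph{domain}, and an interpretation of the predicates as subsets of $U$ at each state. Formulas are evaluated at pairs of a state and an element. The path quantifier keeps the element fixed, and $\exists x$ keeps the state fixed.

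\begin{proof}[of Theorem~\ref{thm:fo}]
Let $d=2$, and regard $T$ as a Kripke structure in which the successors of $u$ are the nodes $u01^j$ for $j\ge0$. The part reachable from the root is the infinitely branching tree. Every model of $\phi$ with a finite domain $U$ can be moved onto this tree as in Proposition~\ref{prop:sat}, with one direction reserved for each pair of an $\Ex$-subformula and an element of $U$. So we may fix this Kripke structure and evaluate $\phi$ at the root.

For each subformula $\exists x\,\chi$ we introduce a set $Z_\chi$, meant to contain the states at which it holds. An element is described by a tuple $\bar X$ that gives, for each predicate, the states at which the element satisfies it. If we read $\exists x\,\chi$ as membership in $Z_\chi$, then the set $S_\eta(\bar X,\bar Z)$ of states at which this element satisfies a subformula $\eta$ is \MSO-definable. Call $\bar X$ \emph{admissible} if $S_\chi(\bar X,\bar Z)\subseteq Z_\chi$ for all $\chi$.

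We claim that $\phi$ has a model with a finite domain if and only if there is $\bar Z$ such that
\begin{itemize}
\item $\varepsilon\in S_\phi(\bar X,\bar Z)$ for some admissible $\bar X$, and
\item each $Z_\chi$ is a finite union of sets $S_\chi(\bar X,\bar Z)$ with admissible $\bar X$.
\end{itemize}
A model clearly provides such sets. Conversely, take the finitely many tuples $\bar X$ in these conditions as the domain. By induction on subformulas, each $Z_\chi$ is then the true extension of $\exists x\,\chi$.

The second condition is a conjunction of covers whose members are all attached to the root. Hence Corollary~\ref{cor:logic} applies.
\qed
\end{proof}

\section{Open Problems}

The complexity of our problems is open, starting with $\CTL^*$ over finite sets. The proof of Proposition~\ref{prop:local} only uses branches selected by positional strategies, which may help to obtain good upper bounds.

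We also do not know whether the Ramsey assumption in Theorem~\ref{thm:fin} can be dropped. Finally, the indices of our arrays carry no structure. It would be interesting to know which comparisons between indices can be added without losing decidability.

\end{document}
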